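\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, esint}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{example}[thm]{Example}
\numberwithin{thm}{subsection}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\hB}{\hat{\mathcal{B}}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Differential chains in a flow]{A short proof of the fundamental theorem for differential chains in a flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Harrison's fundamental theorem of calculus for nonsmooth domains moving in a flow. The evolving chain is the Riemann integral of a continuous path in a Banach space, and the theorem reduces to one-variable calculus along the orbit of a single $k$-element. The uniform boundedness principle takes the place of the operator estimates, and no Cartesian product, boundary operator or commutation relation is needed. We close by obtaining the operators on chains, Stokes' theorem in open sets, the divergence theorems and Reynolds' transport theorem from the same lemmas.
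\end{abstract}
\maketitle

\section{Introduction}

Since Whitney \cite{whitney}, one way to integrate over rough domains has been to complete a space of elementary domains in a well-chosen norm. Harrison's differential chains \cite{H1,H2} arise in this way from $k$-vectors attached to points. For each open set $U\subseteq\R^n$ and each $r\ge1$ they form a Banach space $\hB_k^r(U)$, whose dual $\B_k^r(U)$ consists of the $k$-forms with bounded Lipschitz derivatives up to order $r-1$. The theory leads up to the following result, \cite[Theorem 10.2.1]{H1}. Let a compactly supported chain $J\in\hB_k^r(U)$ be carried by the flow $\phi_t$ of a vector field $V$, and put $J_t=\phi_{t*}J$. Then
\begin{equation}\label{eq:main}
\fint_{J_b}\omega-\fint_{J_a}\omega=\fint_{\{J_t\}_a^b}L_V\omega
\qquad\text{for all }\omega\in\B_k^{r+1}(U),
\end{equation}
where $\{J_t\}_a^b\in\hB_k^r(U)$ is the \emph{evolving chain}.

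The proof in \cite{H1} draws on much of that paper. It needs norm estimates for extrusion, retraction, prederivative, boundary and pushforward, the naturality of these operators, and the Cartesian wedge product with its boundary formula. In this paper we prove \eqref{eq:main} directly from the definition of the norm (Theorem \ref{thm:main}). Beyond calculus, we use only the Hahn--Banach theorem, the uniform boundedness principle, and the textbook theorem on dependence of solutions of a differential equation on initial conditions.

\subsection{The argument}

A $k$-element $(p;\alpha)$ is a point of the finite dimensional space $U\times\Lambda_k(\R^n)$, and a $k$-form is a function on that space. Under the flow, a $k$-element follows an ordinary differential equation, and $L_V\omega$ is the derivative of the function $\omega$ along its solutions. For a $k$-element, then, \eqref{eq:main} is the fundamental theorem of calculus in one variable.

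Since $k$-elements span a dense subspace, it remains to bound the maps $\phi_{t*}$ uniformly in $t$. By the uniform boundedness principle it is enough to do so one form at a time, and for a single form the bound comes from compactness. The path $t\mapsto J_t$ is then continuous, and the evolving chain is $\int_a^bJ_t\,dt$.

\subsection{The statement}

We keep the generality of \cite{H1}: the open set $U$, the dimension $k$, the class $r$ and the compactly supported chain $J$ are arbitrary. Two details of the statement printed there need correction, whichever proof is used.

\begin{remarks}\mbox{}
\begin{itemize}
\item The field $V$ is assumed in \cite{H1} to be $C^r$ with bounded derivatives, and it is taken for granted that $L_V\omega$ can then be integrated over chains of class $B^r$. For $k\ge1$ this can fail, and $J_t$ can be undefined as well (Example \ref{ex:sharp}). We make the tacit requirement explicit and assume nothing more (Definition \ref{def:adm} and Remarks \ref{rem:adm}). It always holds if $k=0$ or if $V$ is of class $B^{r+1}$.
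\item The formula \cite[(10.1)]{H1} for the evolving chain carries a factor $(-1)^k$, which must be removed (Remark \ref{rem:same}).
\end{itemize}
\end{remarks}

\subsection{Earlier work}

The spaces, the operators and the integral theorems below are Harrison's. The description of $\B_k^r$ in Lemma \ref{lem:reg} is stated in \cite{H1}, with a reference to Pugh \cite{pugh} for the proof; we include a short one. Harrison and Pugh \cite{HP} describe the norms by duality with forms. Preduals spanned by point evaluations go back to Arens and Eells \cite{AE}, and Brudnyi \cite{brudnyi} studies them for higher smoothness.

Seguin and Fried \cite{SF} build on Harrison's theory to treat domains which need not move with a flow. Closest to our argument is that of Falach and Segev \cite{FS1}. They transpose the classical identity $\frac{d}{dt}\phi_t^*\omega=\phi_t^*L_V\omega$ to obtain a transport formula, also in integrated form, for compactly supported currents, smooth motions and smooth forms. In \cite{FS2} they treat flat chains of finite mass under Lipschitz motions. We start from the same identity. What must be added for \eqref{eq:main} is that $J_t$ and its time integral are chains of class $B^r$, and that finite smoothness suffices.

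Our tools are standard. Formula \eqref{eq:main} is a relative of the identity $T_bx-x=G\int_0^bT_tx\,dt$ for a strongly continuous semigroup with generator $G$, and the averaging in Lemma \ref{lem:pre} is borrowed from the usual proof of that identity \cite[Lemma II.1.3]{EN}. The lift of a vector field to $k$-vectors and the induction in Lemma \ref{lem:flow} are classical. Our contribution is to show that these few tools give the whole theorem.

\section{Differential chains of class $B^r$}

Throughout, $U\subseteq\R^n$ is open, $0\le k\le n$, and $r\ge1$ is an integer. We write $\Lambda_k$ for $\Lambda_k(\R^n)$ with the mass norm; any other norm would serve equally well.

\subsection{Norms and duality}

A \emph{$k$-element} is a pair $(p;\alpha)\in U\times\Lambda_k$. The space $\A_k(U)$ of \emph{Dirac chains} consists of finite formal sums of $k$-elements, with $(p;\alpha)$ linear in $\alpha$. A \emph{$k$-form} is a function $\omega(p;\alpha)$ which is linear in $\alpha$ or, equivalently, a linear functional on $\A_k(U)$. We write $D_u\omega$ for its derivative with respect to $p$ in the direction $u$.

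Put $\Delta_u(p;\alpha)=(p+u;\alpha)-(p;\alpha)$. For a list $\sigma=(u_1,\dots,u_j)$ of $j\ge0$ vectors, put $\Delta_\sigma=\Delta_{u_1}\cdots\Delta_{u_j}$ and $\|\sigma\|=\|u_1\|\cdots\|u_j\|$. The \emph{difference chain} $\Delta_\sigma(p;\alpha)$ has \emph{order} $j$. It is \emph{inside} $U$ if the parallelepiped $p+\sum_i[0,1]u_i$ lies in $U$. In that case, for $\omega$ of class $C^j$,
\begin{equation}\label{eq:diff}
\omega(\Delta_\sigma(p;\alpha))=\int_{[0,1]^j}D_{u_1}\cdots D_{u_j}\omega\Big(p+\sum_it_iu_i;\alpha\Big)\,dt.
\end{equation}

\begin{defn}
For $A\in\A_k(U)$ and a $k$-form $\omega$, let
\[
\|A\|_{B^r}=\inf\Big\{\sum_i\|\sigma_i\|\|\alpha_i\|:A=\sum_i\Delta_{\sigma_i}(p_i;\alpha_i)\Big\},
\qquad
\|\omega\|_{B^r}=\sup\frac{|\omega(\Delta_\sigma(p;\alpha))|}{\|\sigma\|\|\alpha\|},
\]
where only nonzero difference chains inside $U$ of order at most $r$ are allowed. Let $\hB_k^r(U)$ be the completion of $\A_k(U)$, and let $\B_k^r(U)$ be the space of forms of finite norm.
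\end{defn}

By the definition of the infimum, $|\omega(A)|\le\|\omega\|_{B^r}\|A\|_{B^r}$. No smaller constant works, because $\|\Delta_\sigma(p;\alpha)\|_{B^r}\le\|\sigma\|\|\alpha\|$. Hence
\[
\hB_k^r(U)'=\B_k^r(U)
\]
isometrically. We write the pairing as $\omega(J)$ or $\fint_J\omega$. By Hahn--Banach, a chain is determined by its integrals. Smooth forms with compact support lie in $\B_k^r(U)$ by \eqref{eq:diff} and separate Dirac chains, so $\|\cdot\|_{B^r}$ is a norm on $\A_k(U)$. Finally, if the segment $[p,q]$ lies in $U$, then
\begin{equation}\label{eq:cont}
\|(q;\beta)-(p;\alpha)\|_{B^r}\le\|\beta-\alpha\|+\|q-p\|\|\alpha\|.
\end{equation}
Thus a continuous path in $U\times\Lambda_k$ is also a continuous path in $\hB_k^r(U)$.

\subsection{Extension of operators}

\begin{lem}\label{lem:ext}
Let $Y$ be a Banach space and $S_t:\A_k(U)\to Y$ a family of linear maps. Suppose $\sup_t\|\omega\circ S_t\|_{B^r}<\infty$ for each $\omega\in Y'$. Then the $S_t$ extend to operators $\hB_k^r(U)\to Y$ with $\sup_t\|S_t\|<\infty$.
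\end{lem}

\begin{proof}
Each $\omega\in Y'$ is bounded on the set of all $S_tA$ with $\|A\|_{B^r}\le1$. By the uniform boundedness principle, this set is bounded in $Y$.
\end{proof}

\subsection{Differential forms of class $B^r$}

To apply Lemma \ref{lem:ext} we must be able to recognize the forms of finite norm.

\begin{lem}\label{lem:pre}
If $r\ge2$, the limit $P_v(p;\alpha)=\lim_{h\to0}\Delta_{hv}(p;\alpha)/h$ exists in $\hB_k^r(U)$.
\end{lem}

\begin{proof}
Put $e(t)=(p+tv;\alpha)$ and $q_h=(e(h)-e(0))/h$. For small nonzero $h$ and $s$, the chain
\[
m=\frac1{hs}\int_0^s\big(e(t+h)-e(t)\big)\,dt
=\frac1{hs}\Big(\int_0^{h+s}-\int_0^h-\int_0^s\Big)e(t)\,dt
\]
is symmetric in $h$ and $s$. The first integrand equals $hq_h+\Delta_{tv}\Delta_{hv}(p;\alpha)$, so $\|m-q_h\|_{B^r}\le|s|\|v\|^2\|\alpha\|$. By symmetry, $\|q_h-q_s\|_{B^r}\le(|h|+|s|)\|v\|^2\|\alpha\|$.
\end{proof}

\begin{lem}\label{lem:reg}
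A form $\omega$ lies in $\B_k^r(U)$ if and only if it is $C^{r-1}$ and, for some $C$, its partial derivatives of orders $0,\dots,r-1$ are bounded by $C$ and are $C$-Lipschitz on every segment in $U$. In that case $\|\omega\|_{B^r}\le c(n,r)\,C$.
\end{lem}

\begin{proof}
Suppose there is such a $C$. To estimate $\omega(\Delta_u\Delta_\sigma(p;\alpha))$, apply \eqref{eq:diff} at $p+u$ and at $p$ and subtract. This gives the stated bound.

For $r=1$ the converse is the definition. Let $r\ge2$ and $\omega\in\B_k^r(U)$. By Lemma \ref{lem:pre}, $D_v\omega(p;\alpha)=\omega(P_v(p;\alpha))$ exists. If $\Delta_\sigma(p;\alpha)$ is inside $U$ and has order at most $r-1$, then $\Delta_{hv}\Delta_\sigma(p;\alpha)$ is inside $U$ for small $h$, and so
\[
|D_v\omega(\Delta_\sigma(p;\alpha))|
=\lim_{h\to0}\frac{|\omega(\Delta_{hv}\Delta_\sigma(p;\alpha))|}{|h|}
\le\|\omega\|_{B^r}\|v\|\|\sigma\|\|\alpha\|.
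\]
Thus the partial derivatives of $\omega$ lie in $\B_k^{r-1}(U)$. In particular they are continuous, and the result follows by induction.
\end{proof}

We say that a map or form is of \emph{class $B^r_\loc$} if it is $C^{r-1}$ and its derivatives of order $r-1$ are locally Lipschitz. By the product and chain rules, this class is closed under products and composition. By Lemma \ref{lem:reg}, every form in $\B_k^r(U)$ is of class $B^r_\loc$, and the converse holds for forms with compact support in $U$.

\subsection{Compact support}

\begin{defn}
A chain $J\in\hB_k^r(U)$ is \emph{supported in} a compact set $K\subset U$ if $\fint_J\omega=0$ whenever $\omega\in\B_k^r(U)$ vanishes near $K$.\footnote{In \cite[\S5.2, \S6.2]{H1} support is read from the image of $J$ as a current in $\R^n$, and a chain supported in $U$ is identified with its image. The two conventions agree. If the image is supported in $K$, then by mollification it annihilates all forms of class $B^r$ vanishing near $K$. Multiplying $J$ by a cutoff function then gives the unique chain with that image which is supported in $K$ in our sense.}
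\end{defn}

A \emph{cutoff for $K$} is a smooth, compactly supported function $\chi$ equal to $1$ near $K$. If $J$ is supported in $K$ and $\eta$ is of class $B^r_\loc$ near $K$, we set $\fint_J\eta=\fint_J\chi\eta$, where $\chi$ is a cutoff for $K$ supported in the domain of $\eta$. The value does not depend on $\chi$.

\section{The fundamental theorem for chains in a flow}

\subsection{The flow of a $k$-element}

We use the following standard facts \cite[\S2.4, \S6.2]{teschl}. The maximal flow $\Phi(t,z)$ of a locally Lipschitz vector field $X$ has an open domain and is locally Lipschitz there. If $X$ is $C^1$, then so is $\Phi$, and $M=D_z\Phi$ solves the variational equation $\dot M=DX(\Phi)M$, $M(0)=I$.

\begin{lem}\label{lem:flow}
The flow of a vector field $X$ of class $B^r_\loc$ is of class $B^r_\loc$ in $(t,z)$.
\end{lem}

\begin{proof}
The case $r=1$ has just been quoted. For $r\ge2$, the pair $(\Phi,D_z\Phi)$ is the orbit through $(z,I)$ of the field $(z,M)\mapsto(X(z),DX(z)M)$, which is of class $B^{r-1}_\loc$. By induction $\Phi$ and $D_z\Phi$ are of class $B^{r-1}_\loc$, and hence so is $\partial_t\Phi=X\circ\Phi$.
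\end{proof}

Let $V$ be a $C^1$ vector field on $U$, with flow $\phi_t$. The pushforward of a $k$-element is $\phi_{t*}(p;\alpha)=(\phi_t(p);\Lambda_kD\phi_t(p)\alpha)$. By the variational equation, $t\mapsto\phi_{t*}(p;\alpha)$ is an orbit of the vector field $X(p;\alpha)=(V(p);G(p)\alpha)$ on $U\times\Lambda_k$, where
\[
G(p)(v_1\wedge\dots\wedge v_k)=\sum_{i=1}^kv_1\wedge\dots\wedge DV(p)v_i\wedge\dots\wedge v_k.
\]
The Lie derivative of a $C^1$ form is therefore its derivative along $X$:
\begin{equation}\label{eq:lie}
L_V\omega(p;\alpha)=D_{V(p)}\omega(p;\alpha)+\omega(p;G(p)\alpha).
\end{equation}
Integrating along an orbit gives
\begin{equation}\label{eq:element}
\omega(\phi_{b*}(p;\alpha))-\omega(\phi_{a*}(p;\alpha))=\int_a^bL_V\omega(\phi_{t*}(p;\alpha))\,dt.
\end{equation}

\begin{defn}\label{def:adm}
A $C^1$ vector field $V$ is \emph{admissible} (for the given $k$ and $r$) if $V$ and the forms $L_V\,dx_I$, $|I|=k$, are of class $B^r_\loc$.
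\end{defn}

By \eqref{eq:lie}, the coefficients of these forms are the entries of $G$. So $V$ is admissible exactly when $X$ is of class $B^r_\loc$, and then $L_V\omega$ is of class $B^r_\loc$ for every $\omega\in\B_k^{r+1}(U)$.

\subsection{Evolving chains}

Let $V$ be admissible, let $J\in\hB_k^r(U)$ be supported in a compact set $K\subset U$, and suppose $\phi_t$ is defined on $K$ for $0\le t\le b$. The points whose orbits exist up to time $b$ form an open set $W\supseteq K$. Choose a cutoff $\chi$ for $K$ supported in $W$, and define linear maps of Dirac chains by
\[
S_t(p;\alpha)=\chi(p)\,\phi_{t*}(p;\alpha),\qquad0\le t\le b,
\]
with the value $0$ for $p\notin W$.

\begin{prop}\label{prop:path}
The maps $S_t$ extend to uniformly bounded operators on $\hB_k^r(U)$, and $t\mapsto S_tA$ is continuous for every $A\in\hB_k^r(U)$.
\end{prop}

\begin{proof}
Fix $\omega\in\B_k^r(U)$, and let $\alpha$ run through a basis of $\Lambda_k$. By Lemma \ref{lem:reg}, and Lemma \ref{lem:flow} applied to $X$, the function
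\[
(t,p)\mapsto\omega(S_t(p;\alpha))=\chi(p)\,\omega(\phi_{t*}(p;\alpha))
\]
is of class $B^r_\loc$. Extended by zero to $[0,b]\times\R^n$, it has compact support. Its derivatives in $p$ of orders $0,\dots,r-1$ are therefore bounded and Lipschitz, with a constant independent of $t$. Lemma \ref{lem:reg} gives $\sup_t\|\omega\circ S_t\|_{B^r}<\infty$, and Lemma \ref{lem:ext} applies.

The path $t\mapsto S_tA$ is continuous for a Dirac chain $A$ by \eqref{eq:cont}. For any other chain it is a uniform limit of such paths.
\end{proof}

The chain $J_t=S_tJ$ satisfies $\fint_{J_t}\omega=\fint_J\phi_t^*\omega$. Hence it is the pushforward $\phi_{t*}J$, it does not depend on $\chi$, and $J_0=J$. The same relation shows that every $J_t$ is supported in the compact set $K'=\bigcup_{0\le t\le b}\phi_t(K)$.

\begin{defn}
For $0\le a\le b$, the \emph{evolving chain} is the Riemann integral
\[
\{J_t\}_a^b=\int_a^bJ_t\,dt\in\hB_k^r(U).
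\]
It too is supported in $K'$.
\end{defn}

\begin{remark}\label{rem:same}
This is the chain of \cite{H1}, where it is written $\theta_*E^\dagger_{e_{n+1}}(J\times\widetilde{(a,b)})$ with $\theta(p,t)=\phi_t(p)$. The three operations in that expression are defined on elements by
\[
(p;\alpha)\times(t;he_{n+1})=((p,t);h\,\alpha\wedge e_{n+1})
\ \overset{E^\dagger}{\longmapsto}\ (-1)^kh\,((p,t);\alpha)
\ \overset{\theta_*}{\longmapsto}\ (-1)^kh\,\phi_{t*}(p;\alpha),
\]
and on general chains by passing to the limit. The chain $\widetilde{(a,b)}$ is the limit of $\sum_i(t_i;he_{n+1})$, where the $t_i$ are the midpoints of $N$ intervals of length $h=(b-a)/N$. If Dirac chains $A_N$ tend to $J$, then so do the Dirac chains $S_0A_N$, which lie in $W$. The expression is thus the limit of $(-1)^kh\sum_iS_{t_i}A_N$. Since
\[
\Big\|h\sum_iS_{t_i}A_N-h\sum_iJ_{t_i}\Big\|_{B^r}\le(b-a)\sup_t\|S_t\|\,\|A_N-J\|_{B^r},
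\]
this limit exists and equals $(-1)^k\int_a^bJ_t\,dt$. The sign disappears when the interval is taken as the first factor, and \eqref{eq:main} requires that convention.
\end{remark}

\subsection{Fundamental theorem}

\begin{thm}[Fundamental theorem for chains in a flow]\label{thm:main}
Let $J\in\hB_k^r(U)$ be supported in a compact set $K\subset U$. Let $V$ be an admissible vector field whose flow is defined on $K$ for $0\le t\le b$, and let $0\le a\le b$. Then
\[
\fint_{J_b}\omega-\fint_{J_a}\omega=\fint_{\{J_t\}_a^b}L_V\omega
\]
for every $\omega\in\B_k^{r+1}(U)$ and, more generally, for every $C^1$ form $\omega$ such that $\omega$ and $L_V\omega$ are of class $B^r_\loc$.
\end{thm}

\begin{proof}
Multiplying $\omega$ by a cutoff for $K'$ changes none of the integrals, so we may assume that $\omega$ and $L_V\omega$ lie in $\B_k^r(U)$. By Proposition \ref{prop:path},
\[
A\mapsto\omega(S_bA)-\omega(S_aA)-\int_a^bL_V\omega(S_tA)\,dt
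\]
is a bounded linear functional on $\hB_k^r(U)$. It vanishes on $k$-elements by \eqref{eq:element}, and hence it vanishes at $J$. Finally, the bounded functional $L_V\omega$ commutes with the Riemann integral.
\end{proof}

\subsection{The hypothesis on the vector field}

\begin{remarks}\label{rem:adm}
Let $V$ be of class $C^r$, as are the fields in the space $\mathcal V^r(U)$ of \cite{H1}.
\begin{itemize}
\item For $k=0$ we have $G=0$, and $V$ is always admissible. For $k=n$ the condition is that $\operatorname{div}V$ be of class $B^r_\loc$. A field of class $B^{r+1}_\loc$ is admissible for every $k$.
\item In general, $V$ is admissible if and only if $L_V\omega$ can be integrated over the compactly supported chains of class $B^r$ for all $\omega\in\B_k^{r+1}(U)$. Indeed, suppose $L_V\,dx_I$ is $B^r$-continuous on the Dirac chains in a ball. Testing on difference chains shows that it has finite $B^r$ norm in that ball, and Lemma \ref{lem:reg} applies.
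\item Even if $V$ is not admissible, \eqref{eq:element} says that the two sides of \eqref{eq:main} agree on Dirac chains. So whenever one side has a limit along a sequence of Dirac chains tending to $J$, the other side has the same limit.
\item A smooth field is admissible for every $r$. The theorem therefore passes to the inductive limit $\varinjlim_r\hB_k^r(U)$.
\end{itemize}
\end{remarks}

\begin{example}\label{ex:sharp}
Take $U=\R^2$, $k=1$ and $V(x,y)=(0,g(x))$, where $g$ has compact support, is smooth away from $0$, and equals $|x|^{r+1/2}$ near $0$. Then $V$ is $C^r$ with bounded derivatives, and
\[
L_V\,dy=g'(x)\,dx,\qquad\phi_t^*dy=dy+t\,g'(x)\,dx.
\]
For small $h>0$ let $A_h=h^{1/4-r}(\Delta_{he_1})^r(0;e_1)$. Then $\|A_h\|_{B^r}\le h^{1/4}\to0$. By homogeneity,
\[
(L_V\,dy)(A_h)=c\,h^{-1/4},\qquad dy(\phi_{t*}A_h)=t\,c\,h^{-1/4},
\]
where $c>0$ because $x^{r-1/2}$ has positive $r$-th derivative for $x>0$. Thus neither $L_V\,dy$ nor $\phi_{t*}$, $t>0$, extends continuously to chains of class $B^r$ near the origin.
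\end{example}

\section{Operators and integral theorems}

Nothing in this section is needed for Theorem \ref{thm:main}. We show that the operator calculus follows from the same lemmas.

\subsection{Operators on chains}

\begin{thm}\label{thm:ops}
Let $a_0,\dots,a_n:U\to\operatorname{Hom}(\Lambda_k,\Lambda_\ell)$ have entries in $\B_0^r(U)$, and put
\[
T\omega(p;\alpha)=\omega(p;a_0(p)\alpha)+\sum_{i=1}^nD_{e_i}\omega(p;a_i(p)\alpha).
\]
There is a unique bounded operator $S:\hB_k^r(U)\to\hB_\ell^{r+1}(U)$ such that $\fint_{SJ}\omega=\fint_JT\omega$ for all $\omega\in\B_\ell^{r+1}(U)$. If $a_1=\dots=a_n=0$, then $r+1$ may be replaced by $r$.
\end{thm}

\begin{proof}
Using Lemma \ref{lem:pre}, set $S(p;\alpha)=(p;a_0(p)\alpha)+\sum_iP_{e_i}(p;a_i(p)\alpha)$. Then $\omega\circ S=T\omega$, which lies in $\B_k^r(U)$ by Lemma \ref{lem:reg} and the product rule. Apply Lemma \ref{lem:ext}. Uniqueness holds because a chain is determined by its integrals.
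\end{proof}

Taking for $T$ multiplication by a function, $i_V$, $V^\flat\wedge$, $L_V$, $d$, $\star$ and the codifferential $\delta$, we obtain in turn Harrison's operators $m_f$, $E_V$, $E_V^\dagger$, $P_V$, $\partial$, $\perp$ and $\lozenge$. Put $\square=\lozenge\partial+\partial\lozenge$. Composing these operators gives the next result, with no regularity assumption on $U$.

\begin{cor}[Stokes' theorem and divergence theorems in open sets]\label{cor:stokes}
For $J\in\hB_k^r(U)$ and $s\ge0$,
\[
\fint_{\partial J}\omega=\fint_Jd\omega,\qquad
\fint_{\perp\partial J}\omega=\fint_Jd\star\omega,\qquad
\fint_{\square^sJ}\omega=\fint_J(d\delta+\delta d)^s\omega,
\]
for all $\omega$ in $\B_{k-1}^{r+1}(U)$, $\B_{n-k+1}^{r+1}(U)$ and $\B_k^{r+2s}(U)$, respectively.
\end{cor}

\subsection{Boundaries in a flow and the transport theorem}

Let $J$, $V$, $a$ and $b$ be as in Theorem \ref{thm:main}. Since $\partial$ is bounded, $\partial\{J_t\}_a^b=\int_a^b\partial J_t\,dt$.

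\begin{cor}[Stokes' theorem for evolving chains]
Let $\omega\in\B_{k-1}^{r+1}(U)$ be $C^2$, with $dL_V\omega$ of class $B^r_\loc$; both conditions hold if $\omega\in\B_{k-1}^{r+2}(U)$. Then
\[
\fint_{\{J_t\}_a^b}dL_V\omega=\fint_{\partial J_b}\omega-\fint_{\partial J_a}\omega.
\]
\end{cor}

\begin{proof}
By Cartan's formula, $dL_V\omega=d\,i_V\,d\omega=L_V\,d\omega$ as distributions. Apply Theorem \ref{thm:main} to $d\omega$, and then Corollary \ref{cor:stokes}.
\end{proof}

\begin{cor}[Differentiation of the integral and Reynolds' transport theorem]
Let $\omega_t\in\B_k^{r+1}(U)$, $0\le t\le b$, be differentiable in $t$ with respect to the $B^r$ norm. Then
\[
\frac d{dt}\fint_{J_t}\omega_t=\fint_{J_t}\frac{\partial\omega_t}{\partial t}+\fint_{J_t}L_V\omega_t.
\]
If $k=n$ and the components of $V$ lie in $\B_0^{r+1}(U)$, the last term equals $\fint_{\partial J_t}i_V\omega_t$.
\end{cor}

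\begin{proof}
By Theorem \ref{thm:main},
\[
\fint_{J_{t+h}}\omega_{t+h}-\fint_{J_t}\omega_t
=\fint_{J_{t+h}}(\omega_{t+h}-\omega_t)+\int_t^{t+h}\Big(\fint_{J_s}L_V\omega_t\Big)\,ds.
\]
Divide by $h$ and use the continuity of $s\mapsto J_s$. If $k=n$, then $L_V\omega_t=d\,i_V\omega_t$, and Corollary \ref{cor:stokes} applies.
\end{proof}

\end{document}
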